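# The thermodynamic overlap distribution of short-range spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parisi has proposed two ways of obtaining the overlap distribution from free energies: fractional moments of the partition function in a weak random field, and the response to weak many-spin interactions. I prove that both limits exist in the Gaussian Edwards–Anderson model, in any dimension and at any temperature, and I identify them in terms of equilibrium overlaps. The first defines a sample-independent probability distribution, the least upper bound in increasing convex order of the overlap distributions of the weakly perturbed system. The second gives the largest overlap moments that boundary conditions can produce. The agreement of the two definitions is equivalent to a single scalar identity. I prove this identity when arbitrarily weak couplings of all even orders are present. For the purely nearest-neighbour model it remains open.

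## 1 Introduction

The order parameter of Edwards and Anderson [1], the overlap between two copies of one sample, became in mean field theory a whole probability distribution $P(q)$. This is a delicate object. It varies from sample to sample, and it may react to changes of the Hamiltonian that leave no trace in the free energy density. In his review [2] Parisi therefore looks for definitions of $P(q)$ that use free energy densities only, and he gives two.

The first is due to Parisi and Virasoro [3]. One adds a weak random field and takes the $x$-th moment of the partition function with respect to it. The derivative in $x$ of the resulting susceptibility should be the function $q(x)$. In the second [4–7] one adds a weak $p$-spin interaction, whose energy should give the $p$-th moment of $P(q)$. In both cases the perturbation is removed after the infinite volume limit. In [2] the existence of these limits is assumed. Their relation to equilibrium overlaps rests on stochastic stability, which is left open there for short-range spin glasses.

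Several related facts are known rigorously. The single number $q_{EA}$ has a thermodynamic definition [8], and a broad overlap distribution forces a kink in the free energy of two coupled replicas [9]. Window overlaps are stable under perturbations of bounded total strength [10], and ultrametricity holds after suitable perturbations are added [11]. Overlap laws have been identified in the Kac limit [12] and as $d\to\infty$ [13]. Replica symmetry breaking has been proved for chains with power-law couplings [14]. To my knowledge, neither construction of [2] has been carried out for the Edwards–Anderson model in a fixed dimension. That is the aim of this paper.

Three tools are borrowed. The free energy is concave in the variances of the couplings [15,13,14]; a version with a tilted field appears in [16]. Normalized logarithmic moments of convex functions of Gaussians are convex in the exponent [17]. Finally, the overlap can be synchronized with an auxiliary Poisson–Dirichlet label, an idea of Mourrat [18] built on the work of Panchenko [19,20].

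In section two I define the models and recall the effect of a Gaussian perturbation.

In section three I show that the Parisi–Virasoro susceptibility exists and defines a probability distribution $\tilde P$, and I characterize $\tilde P$ (Theorem 1).

In section four I treat the many-spin perturbations (Theorem 2). For almost every such perturbation the whole overlap distribution converges, and its limit is also the limit for the unperturbed model with suitable boundary conditions.

In section five I derive a thermodynamic criterion for replica symmetry breaking (Theorem 3). I then reduce the agreement of the two definitions to one identity (Theorem 4) and prove it for a class of short-range models (Theorem 5).

## 2 The overlap in a finite volume

### 2.1 Gaussian systems

For a finite system of Ising spins write $\sigma_X=\prod_{i\in X}\sigma_i$, and for two replicas write $\tau_X=\sigma^1_X\sigma^2_X$. I call a *kernel* a function
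$$K=\sum_X t_X\tau_X,\qquad t_X\ge 0,$$
and I set $\|K\|=\sum_Xt_X$. Sums and products of kernels are kernels.

A kernel is the covariance of $H(\sigma)=\sum_X\sqrt{t_X}\,g_X\sigma_X$, where the $g_X$ are independent standard Gaussians. The Gibbs weight is $e^H$, so the temperature is absorbed in the $t_X$. Let $Z$ be the uniform average of $e^H$ over the spins, and put
$$F(K)=\mathbb E\log Z,\qquad [f]_K=\mathbb E\langle f\rangle .$$

Fix translation invariant variances $t_X$ on the finite subsets of $\mathbb Z^d$, with $\sum_{X\ni0}t_X<\infty$. In the Edwards–Anderson model $t_X=\beta^2$ on nearest-neighbour bonds, and $t_X=\beta^2h^2$ on sites, where the Gaussian field strength $h$ may be zero. For a cube $\Lambda$ of side $L$ and volume $N$, set
$$K_\Lambda=\sum_{X\subset\Lambda}t_X\tau_X,\qquad b_L=\sum_{X\not\subset\Lambda}t_X|X\cap\Lambda|=o(N).$$

The overlap is the kernel
$$R=\frac1n\sum_{X\in\mathcal O}\tau_X,\qquad n=|\mathcal O|,$$
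where $\mathcal O$ is either the set of sites or the set of nearest-neighbour bonds of $\Lambda$. The results cover both the spin overlap and the link overlap. The law of $R$ always includes the disorder average.

For a law $P$, let $q_P(x)$ be its quantile function, which is Parisi's $q(x)$. For laws on $[0,1]$ I write $P\preceq Q$ if $\int\varphi\,dP\le\int\varphi\,dQ$ for all increasing convex $\varphi$. This is equivalent to $\int_x^1q_P\le\int_x^1q_Q$ for all $x$. Since $q^2=2\int_0^1(q-a)_+\,da$, we have
$$P\preceq Q\ \text{ and }\ \int q^2dP\ge\int q^2dQ\quad\Longrightarrow\quad P=Q. \tag{1}$$

### 2.2 Boundary conditions and weak perturbations

An *environment* is a kernel $B=\sum_X w_X\tau_X$ on the spins of $\Lambda$ and finitely many other spins. It is added to $K_\Lambda$. Its size is $|B|=\sum_Xw_X|X\cap\Lambda|$, and $B^{\rm out}$ denotes its terms that do not meet $\Lambda$. Three notions will be used.

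- A sequence $B_L$ is *admissible* if $|B_L|=o(N)$. This includes free, periodic and fixed boundary conditions, and bulk perturbations of vanishing strength.
- $B$ is a *boundary condition* if its terms that meet $\Lambda$ are couplings $t_X\tau_X$ of the model with $X\not\subset\Lambda$. The box is then attached by its ordinary boundary couplings to an arbitrary Gaussian spin glass, and $|B|\le b_L$.
- An admissible sequence is *stabilized* if, for each $p\ge1$, $B_L-s_{L,p}R^p$ is a kernel for some numbers $s_{L,p}\to\infty$.

A stabilized sequence contains the usual weak $p$-spin perturbations. Put
$$G=\sum_{p\ge1}2^{-p}R^p,\qquad \|G\|=1,\quad |G|\le4 .$$
Adding $s_LG$, with $s_L\to\infty$ and $s_L=o(N)$, stabilizes any admissible sequence. I denote by $\mathcal S$ the set of all limit points of the law of $R$ along stabilized sequences.

### 2.3 The effect of a perturbation

The following lemma is known [13–15]. I include the short proof. Below, $\kappa_{ll'}$ is the kernel $\kappa$ evaluated on replicas $l$ and $l'$.

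**Lemma 1.** Let $K$ and $\kappa$ be kernels with $\|\kappa\|=1$. Take averages with the kernel $K+s\kappa$, and put $a(s)=[\kappa]\in[0,1]$.

(i) $\frac{d}{ds}F(K+s\kappa)=\frac12(1-a(s))$. For a function $f$ of two replicas, $|\frac d{ds}[f]|\le8\sup|f|$.

(ii) Both $a(s)$ and $\sqrt s\,(1-a(s))$ are nondecreasing.

(iii) If $f$ is a function of $k$ replicas with $|f|\le1$, then
$$\Big|k[f\kappa_{1,k+1}]-[f][\kappa]-\sum_{l=2}^k[f\kappa_{1l}]\Big|\le s^{-1/2}.$$

*Proof.* Part (i) is Gaussian integration by parts, which gives in particular
$$\tfrac d{ds}[f]=[f(\kappa_{12}-2\kappa_{13}-2\kappa_{23}+3\kappa_{34})].$$

Let $u=\sqrt s$, and write the perturbation as $u\,y(\sigma)$, where the field $y$ has covariance $\kappa$. The function $\phi(u)=F(K+u^2\kappa)$ satisfies
$$\phi'=u(1-a),\qquad \phi''=\tfrac12\big[(y(\sigma^1)-y(\sigma^2))^2\big]\ge0 .$$
This proves the second claim of (ii).

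Given $\sigma^1$ and $\sigma^2$, the disorder has density proportional to $e^{H(\sigma^1)+H(\sigma^2)}Z^{-2}$ with respect to the standard Gaussian measure. This density is log-concave. By the Brascamp–Lieb inequality [21], a linear function of the disorder therefore has conditional variance at most its Gaussian variance.

The gauge transformation $g_X\to\tau_Xg_X$ preserves this conditional law and reverses the sign of $y(\sigma^1)-y(\sigma^2)$, whose conditional mean is thus zero. Hence $\phi''\le1-a$. Since $\phi''=1-a-u\,da/du$, the function $a$ is nondecreasing.

In the same way, $y(\sigma^1)$ has conditional variance at most $1$ given $\sigma^1$. By gauge invariance its conditional mean does not depend on $\sigma^1$. Thus $|[f\,y(\sigma^1)]-[f][y]|\le1$, and integration by parts turns this into (iii). ∎

Parts (i) and (ii) give, for any two kernels,
$$0\le\tfrac12\big(\|K'\|-[K']_{K+K'}\big)\le F(K+K')-F(K)\le\tfrac12\big(\|K'\|-[K']_K\big)\le\tfrac12\|K'\|. \tag{2}$$
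In particular, if $B$ is an environment and $K$ involves no spin of $B^{\rm out}$, then
$$0\le F(K+B)-F(K)-F(B^{\rm out})\le|B|/2. \tag{3}$$

**Lemma 2.** Let $\|\kappa\|=1$. If $F(K+r\kappa)-F(K'+r\kappa)$ varies by at most $\delta$ over $r\ge0$, then
$$\big|[\kappa]_{K+s\kappa}-[\kappa]_{K'+s\kappa}\big|\le2\sqrt{\delta/s}.$$

*Proof.* By Lemma 1(ii), on the interval $[s,(1+\eta)s]$ each of the two functions $a$ lies between $a(s)$ and $a(s)+\eta/2$. By Lemma 1(i), their averages over this interval differ by at most $2\delta/(\eta s)$. Take $\eta=2\sqrt{\delta/s}$. ∎

## 3 The first thermodynamic definition

### 3.1 General considerations

Let $g'_X$, $X\in\mathcal O$, be new standard Gaussians, and let $\mathbb E'$ be the average over them. For $0<x<1$ define
$$\Phi_L(x,\epsilon)=\frac1{nx}\,\mathbb E\log\mathbb E'\Big\langle\exp\Big(\sqrt\epsilon\sum_{X\in\mathcal O}g'_X\sigma_X\Big)\Big\rangle^x, \tag{4}$$
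where the Gibbs average is that of $K_\Lambda$. Up to normalization, this is the increment of the generalized free energy of [2,3].

**Theorem 1.** The limits
$$\Phi(x,\epsilon)=\lim_{L\to\infty}\Phi_L(x,\epsilon),\qquad\chi(x)=\lim_{\epsilon\downarrow0}\frac{2\Phi(x,\epsilon)}\epsilon$$
exist. For given $x$ and $\epsilon$, the first limit also holds for almost every single sample, without the average $\mathbb E$.

There is a unique probability law $\tilde P$ on $[0,1]$ whose quantile function $\tilde q$ satisfies
$$\chi(x)=1-\int_x^1\tilde q(u)\,du. \tag{5}$$
All laws in $\mathcal S$ are supported in $[0,1]$, and for every $x\in(0,1)$
$$\int_x^1\tilde q=\max_{P\in\mathcal S}\int_x^1q_P. \tag{6}$$
Thus $\tilde P$ is the least upper bound of $\mathcal S$ for the order $\preceq$.

Equation (5) is the Parisi–Virasoro relation $d\chi/dx=q(x)$, and equation (6) says which distribution it measures. Boundary terms that are uniformly $o(N)$ do not affect the limit of (4), so $\tilde P$ does not depend on them. The proof takes the rest of this section.

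### 3.2 A soluble reservoir

The fractional moment can be written as an ordinary quenched free energy. Take $m$ auxiliary spins. The indicator $I$ that two replicas agree on all of them equals $\prod_j(1+\tau_j)/2$, so it is a kernel. The kernel
$$M=\frac{2m\log2}{x^2}\,I$$
describes a random energy model below its critical temperature.

**Lemma 3.** Let $K$ and $\kappa$ be kernels that do not involve the auxiliary spins. As $m\to\infty$,
$$F(K+M+\kappa I)-F(M)\to\frac1x\,\mathbb E\log\mathbb E'Z_{K+\kappa}^x,\qquad[I]_{K+M+\kappa I}\to1-x .$$
Here $\mathbb E'$ averages over the field with covariance $\kappa$.

*Proof.* A field with covariance $\kappa I$ consists of an independent copy of the $\kappa$-field for each auxiliary configuration $\alpha$. The partition function divided by that of $M$ is therefore $Y=\sum_\alpha v_\alpha Z_\alpha$. The $v_\alpha$ are the Gibbs weights of $M$, and the $Z_\alpha$ are i.i.d. copies of $Z_{K+\kappa}$ given the disorder of $K$.

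The ranked weights converge in law, in $\ell^1$, to the Poisson–Dirichlet distribution with parameter $x$ [22, Section 1.2]. For Poisson–Dirichlet weights the following facts are standard [19, Section 2.2]:

- given the disorder of $K$, the mean of $\log Y$ is $x^{-1}\log\mathbb E'Z^x$;
- after ranking, the weights $v_\alpha Z_\alpha/Y$ have the same law as the $v_\alpha$;
- $\mathbb E\sum_\alpha v_\alpha^2=1-x$.

Realize the convergence of the weights almost surely. Then $\sum_\alpha|v^{(m)}_\alpha-v_\alpha|Z_\alpha\to0$ in mean. The logarithms are uniformly integrable, because $\mathbb EY=\mathbb EZ$ and $\mathbb EY^{-1}\le\mathbb EZ^{-1}$. Both limits follow. ∎

In particular,
$$n\Phi_L(x,\epsilon)=\lim_{m\to\infty}\big\{F(K_\Lambda+M+\epsilon nRI)-F(K_\Lambda+M)\big\}. \tag{7}$$
The convergence is uniform for $\epsilon\in[0,1]$, since the expression in braces is $n/2$-Lipschitz in $\epsilon$.

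### 3.3 The existence of the limits

Fill $\Lambda$ with disjoint cubes of side $\ell$, up to a boundary layer. Delete all terms of $K_\Lambda$ and of $\epsilon nR$ that are not contained in one cube. The fractional moment (4) then factorizes over the cubes. By (2) and (7), the cost of the deletion is bounded by the deleted variance. Hence
$$|\Phi_L-\Phi_\ell|\le C(1+\epsilon)\big(b_\ell/\ell^d+1/\ell+\ell/L\big),$$
and $\Phi_L$ converges.

Before the average $\mathbb E$ is taken, (4) is a function of the $g_X$ with Lipschitz constant $2\|K_\Lambda\|^{1/2}/n=O(N^{-1/2})$. Gaussian concentration and the Borel–Cantelli lemma give the almost sure convergence.

By (7) and Lemma 1, $\Phi$ is concave in $\epsilon$ and $0\le\Phi\le\epsilon/2$. So $2\Phi/\epsilon$ increases to a limit $\chi(x)$ as $\epsilon\downarrow0$.

Chen's theorem [17] states that $x\mapsto x^{-1}\log\mathbb E'e^{xf(g')}$ is convex when $f$ is a convex function of a standard Gaussian vector with finite exponential moments. It applies to the logarithm of the Gibbs average in (4). Therefore
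$$A(x)=1-\chi(x)$$
is concave on $(0,1)$.

### 3.4 The meaning of the susceptibility

**The upper bound.** Let $P\in\mathcal S$ be the limit of a stabilized sequence $B_L$ along a subsequence. I show that $P$ is supported in $[0,1]$ and that $\int_x^1q_P\le A(x)$.

Choose $\lambda_L\to\infty$ so slowly that $\lambda_L=o(N)$ and $\lambda_L/s_{L,p}\to0$ for each $p$. With fresh auxiliary spins, consider
$$K'=K_\Lambda+B_L+M+\lambda_LGI .$$
Take $m=m_L\to\infty$ so large that $[I]_{K'}\to1-x$ and that the error in (7) is at most $1$ for $\epsilon\le1$.

Without the last term of $K'$ the auxiliary spins decouple. By (2) and Lemma 2 with $\kappa=R^p$, that term changes $[R^p]$ by at most $2\sqrt{\lambda_L/s_{L,p}}$. So the law of $R$ under $K'$ still converges to $P$.

Pass to a further subsequence along which the array $(R_{ll'},I_{ll'})$ converges in law. Each of the kernels $R^p$, $R^pI$ and $I$ occurs in $K'$ with a diverging coefficient. Together with the constants they span a dense set of functions of $(R,I)$. By Lemma 1(iii) the limit array satisfies the Ghirlanda–Guerra identities: given the entries of the first $k$ replicas, $(R_{1,k+1},I_{1,k+1})$ has law
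$$\frac1k\mu+\frac1k\sum_{l=2}^k\delta_{(R_{1l},I_{1l})}, \tag{8}$$
where $\mu$ is the law of $(R_{12},I_{12})$.

A bounded, weakly exchangeable, positive semidefinite array that satisfies these identities has nonnegative entries and is ultrametric. These are Talagrand's positivity principle and Panchenko's theorem [19, Chapter 2]. They apply both to $R$ and to $R+I$. In particular $P$ is supported in $[0,1]$.

I now use the synchronization argument of [20]. Suppose that the support of $\mu$ contains $(a,1)$ and $(b,0)$ with $a<b$. By (8), with positive probability
$$I_{12}=1,\qquad I_{13}=0,\qquad R_{12}<R_{13}.$$
Then $I_{23}=0$, and the ultrametricity of $R$ gives $R_{23}=R_{12}$. So $(R+I)_{23}$ is strictly smaller than both $(R+I)_{12}$ and $(R+I)_{13}$, which contradicts the ultrametricity of $R+I$.

The event $I=1$, of probability $1-x$, therefore carries the largest values of $R$, and
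$$[RI]_{K'}\to\int_x^1q_P. \tag{9}$$

On the other hand, for $0<\epsilon\le1$ inequality (2) gives
$$\frac{\epsilon n}2\big(1-[RI]_{K'}\big)\ge F(K'+\epsilon nRI)-F(K').$$
By (2) and (3), removing $\lambda_LGI$ and $B_L$ from both free energies changes their difference by at most $(\lambda_L+|B_L|)/2=o(N)$. By (7) the right side is therefore $n\Phi_L(x,\epsilon)+o(N)$. With (9) we obtain
$$1-\int_x^1q_P\ge 2\Phi(x,\epsilon)/\epsilon .$$
Letting $\epsilon\downarrow0$ proves the upper bound.

**The bound is attained.** Choose $\epsilon_L\to0$ so slowly that $\epsilon_LN\to\infty$ and $2\Phi_L(x,\epsilon_L)/\epsilon_L\to\chi(x)$. Choose $s_L\to\infty$ with $s_L=o(\epsilon_LN)$. The sequence
$$B^x_L=M+\epsilon_LnRI+s_LG \tag{10}$$
is stabilized. Again take $m_L$ so large that $[I]\to1-x$ and that the error in (7) is at most $1$.

The lower bound in (2), followed by the removal of $s_LG$, gives
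$$\frac{\epsilon_Ln}2\big(1-[RI]\big)\le n\Phi_L(x,\epsilon_L)+s_L/2+1 .$$
Hence $\liminf[RI]\ge A(x)$.

For every real $a$ we have $RI\le aI+(R-a)_+$. So every limit point $P$ of the law of $R$ along (10) satisfies
$$A(x)\le a(1-x)+\int(q-a)_+\,dP .$$
At $a=q_P(x)$ the right side equals $\int_x^1q_P$. Together with the upper bound, this shows that *every* limit point along (10) has $\int_x^1q_P=A(x)$.

**The law $\tilde P$.** We have proved that $A(x)=\max_{P\in\mathcal S}\int_x^1q_P$. So $A$ is nonincreasing and $0\le A(x)\le1-x$. Since $A$ is also concave, $A(x)=\int_x^1\tilde q$ for a nonnegative nondecreasing function $\tilde q$. Finally $(1-x)\tilde q(x)\le A(x)$ gives $\tilde q\le1$. This proves Theorem 1. ∎

## 4 Generalized susceptibilities

### 4.1 Windows

Let $\varphi$ be continuous and convex on $[-1,1]$. For a cube of side $\ell\ge2$, define
$$D_\ell(\varphi)=\sup_{\text{boundary conditions}}[\varphi(R)].$$
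For a cube $W\subset\Lambda$ of side $\ell$, let $R_W$ be the overlap in $W$, and let $\mathrm{Av}_W$ be the average over all positions of $W$. The next comparison is in the spirit of the Griffiths-type arguments of [9].

**Lemma 4.** For every admissible sequence and fixed $\ell$,
$$[\varphi(R)]\le\mathrm{Av}_W[\varphi(R_W)]+o(1)\le D_\ell(\varphi)+o(1). \tag{11}$$

*Proof.* We have $|R-\mathrm{Av}_WR_W|\le C\ell/L$, so the first inequality is Jensen's.

For the second, delete the terms of $B_L$ that meet $W$, and call their total variance $v_W$. What remains is $K_W$ with a boundary condition. By Lemma 1(i), the deletion changes $[\varphi(R_W)]$ by at most $8v_W\sup|\varphi|$. Moreover
$$\mathrm{Av}_W\,v_W\le\ell^d|B_L|/(L-\ell+1)^d\to0 .\qquad∎$$

Applying (11) to nearly optimal boundary conditions gives $\limsup_LD_L(\varphi)\le D_\ell(\varphi)$ for every $\ell$. Therefore
$$D(\varphi)=\lim_{\ell\to\infty}D_\ell(\varphi)$$
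exists. It is the maximum of $\limsup[\varphi(R)]$ over all admissible sequences, and boundary conditions alone attain it.

### 4.2 The response to many-spin perturbations

A *mixture* is a function
$$\xi(q)=\sum_{p\ge1}c_pq^{2p},\qquad c_p\ge0,\qquad0<\sum_ppc_p<\infty .$$
For the spin overlap, the kernel $\epsilon n\xi(R)$ is a sum of the mean field even-spin perturbations of [2]. Let $P^\xi_{L,\epsilon}$ be the law of $|R|$ for the kernel $K_\Lambda+\epsilon n\xi(R)$. By Lemma 1(i), $\int\xi\,dP^\xi_{L,\epsilon}$ is determined by the derivative of the free energy with respect to $\epsilon$.

In iterated limits below, the assertion holds for every choice of limit points of the inner limit.

**Theorem 2.** For every mixture,
$$\lim_{\epsilon\downarrow0}\lim_{L\to\infty}\int\xi\,dP^\xi_{L,\epsilon}=D(\xi)=\max_{P\in\mathcal S}\int\xi\,dP\le\int\xi\,d\tilde P. \tag{12}$$
If the $c_p$ are independent and uniform in $[0,2^{-p}]$, then almost surely there is a law $P^\xi$ such that:

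(a) $\lim_{\epsilon\downarrow0}\lim_{L\to\infty}P^\xi_{L,\epsilon}=P^\xi$;

(b) for some sequence of boundary conditions, the law of $|R|$ in the unperturbed box converges to $P^\xi$.

*Proof.* Let $B$ be an environment, and put $K'=\epsilon n\xi(R)$. By (2) and (3),
$$\begin{aligned}\tfrac12\big(\|K'\|-[K']_{K_\Lambda+B}\big)&\ge F(K_\Lambda+B+K')-F(K_\Lambda+B)\\&\ge F(K_\Lambda+K')-F(K_\Lambda)-|B|/2\\&\ge\tfrac12\big(\|K'\|-[K']_{K_\Lambda+K'}\big)-|B|/2 .\end{aligned}$$
This means
$$[\xi(R)]_{K_\Lambda+B}\le\int\xi\,dP^\xi_{L,\epsilon}+\frac{|B|}{\epsilon n}.$$
Taking nearly optimal boundary conditions, we get $\liminf_L\int\xi\,dP^\xi_{L,\epsilon}\ge D(\xi)$ for every $\epsilon>0$.

Conversely, $\epsilon_Ln\xi(R)$ is admissible whenever $\epsilon_L\to0$. If the iterated upper limit exceeded $D(\xi)$, a diagonal sequence would contradict Lemma 4. This proves the first equality in (12).

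Now choose $\epsilon_L\to0$ so slowly that $\epsilon_LN\to\infty$ and $[\xi(R)]\to D(\xi)$. Add $s_LG$, with $s_L\to\infty$ and $s_L=o(\epsilon_LN)$. The new sequence is stabilized, and by Lemma 2 it still has $[\xi(R)]\to D(\xi)$. This proves the second equality. The inequality follows from Theorem 1, because $\xi$ is increasing and convex on $[0,1]$.

For the last part, let $\mathcal A$ be the set of limit points of the law of $|R|$ along admissible sequences. Then
$$D(\xi)=\max_{P\in\mathcal A}\int\xi\,dP, \tag{13}$$
so $D$ is convex in each $c_p$. By Fubini's theorem, almost surely all the derivatives $\partial D/\partial c_p$ exist. Every maximizer in (13) then satisfies $\int q^{2p}dP=\partial D/\partial c_p$ for all $p$, so the maximizer is unique. Call it $P^\xi$.

By (12) and a diagonal argument, the limit points in (a) are maximizers. So are the limit points along nearly optimal boundary conditions. ∎

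Statements (a) and (b) give the identity proposed in [2] between the thermodynamic distribution and the disorder-averaged one, for almost every perturbation and a suitable ensemble. Formula (12) adds that for any standard boundary condition the even moments of the overlap are asymptotically bounded by those of $\tilde P$.

## 5 Stochastic stability

### 5.1 When replica symmetry is broken

In this subsection suppose that $t_X>0$ for all $X\in\mathcal O$. In the Edwards–Anderson model this holds for the link overlap, and for the spin overlap when $h>0$. Put
$$\bar q=\int q\,d\tilde P,\qquad V=D(q^2)-\bar q^{\,2}.$$

**Theorem 3.** Along every admissible sequence, $[R]\to\bar q=1-\chi(0^+)$. Hence $V$ is the largest limiting variance of the overlap over all boundary conditions. It satisfies
$$V\le\mathrm{Var}(\tilde P),\qquad0\le1-\chi(x)-(1-x)\bar q\le\sqrt{Vx(1-x)}. \tag{14}$$
In particular, the overlap fails to be self-averaging for some sequence of boundary conditions if and only if $\chi(x)$ is not affine.

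*Proof.* For some $c>0$, $K_\Lambda-cnR$ is a kernel. By (3) and Lemma 2, $[R]$ differs from its value with free boundary conditions by $O(\sqrt{|B_L|/n})=o(1)$.

Take a subsequence along which the free value converges, to $r$ say. Along it, every limit law $P$ of a stabilized sequence has mean $r$. The upper bound of section 3.4, with $x\downarrow0$, gives $r\le A(0^+)$. The sequences (10) give $A(x)\le r$ for every $x$. So $r=A(0^+)=\bar q$.

The first inequality in (14) is (12) with $\xi=q^2$. For the others, take $P\in\mathcal S$ attaining (6). The middle expression in (14) is the covariance of $q_P(u)$ and $1_{\{u>x\}}$, for $u$ uniform on $[0,1]$. It is nonnegative because both functions are nondecreasing. It is at most $\sqrt{Vx(1-x)}$ by the Cauchy–Schwarz inequality. ∎

For the spin overlap, $\beta\chi(0^+)$ is the equilibrium susceptibility $\chi_{eq}$ of [2].

The broken alternative does occur among the models considered here. Franz, Parisi and Ricci-Tersenghi [14] study the ring with coupling variances $r^{-\rho}$, $1<\rho<2$, in a Gaussian field. They prove that at low temperature the variance of the overlap stays positive as $N\to\infty$. The ring is the free chain with an environment of size $O(N^{2-\rho})$. By (14), the corresponding $\tilde P$ is not a point mass.

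For the nearest-neighbour model I make no claim either way. The question is described as open in [13], while [23] argues for self-averaging.

### 5.2 The two definitions

The maximizer in (6) might depend on $x$, and the one in (12) on $\xi$. Whether this happens is decided by one number.

**Theorem 4.** The following are equivalent:

(i) $D(q^2)=\int q^2d\tilde P$;

(ii) $D(\xi)=\int\xi\,d\tilde P$ for every mixture;

(iii) for some sequence of boundary conditions, the law of $|R|$ converges to $\tilde P$.

If they hold, then $\lim_{\epsilon\downarrow0}\lim_{L\to\infty}P^\xi_{L,\epsilon}=\tilde P$ for every mixture with all $c_p>0$.

*Proof.* Assume (i). By (12), some $P\in\mathcal S$ has the same second moment as $\tilde P$. Since $P\preceq\tilde P$, (1) gives $P=\tilde P$. Thus $\tilde P\in\mathcal S$, and (12) yields (ii).

Assume (ii), and take a mixture with all $c_p>0$. By (12) and (13), each even moment of a law in $\mathcal A$ is at most that of $\tilde P$. A maximizer in (13) must have equality for every $p$, so it equals $\tilde P$. As in the proof of Theorem 2, this gives (iii) and the last assertion.

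Finally, (iii) gives $D(q^2)\ge\int q^2d\tilde P$, and (12) gives the reverse inequality. ∎

Condition (i) involves free energy densities only. It says that the response to a weak two-spin perturbation has the value $\int_0^1\chi'(x)^2dx$.

### 5.3 A class of models where they coincide

Suppose that $t_X>0$ for every nonempty set $X$ of even size. These couplings may be arbitrarily weak, and they may decay arbitrarily fast with the size and the diameter of $X$.

**Theorem 5.** For such a model the conditions of Theorem 4 hold. Moreover, along every admissible sequence the law of $|R_W|$, averaged over the position of $W$, converges to $\tilde P$ as $L\to\infty$ and then $\ell\to\infty$.

*Proof.* Fix $\ell$ and a nonempty even subset $X$ of the cube of side $\ell$. Let $\kappa_X$ be the average of $\tau_X$ over the translations that place this cube inside $\Lambda$. The kernel $\kappa_X$ occurs in $K_\Lambda$ with coefficient $t_X(L-\ell+1)^d$. By (3) and Lemma 2, the values of $[\kappa_X]$ for two admissible sequences differ by $o(1)$.

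Every even power of $R_W$ is a finite combination of such monomials and a constant. So along any subsequence of volumes, the averaged laws of $|R_W|$ have the same limit points for all admissible sequences. Let $Q_\ell$ be one of them.

Apply the first inequality in (11) to the sequence (10), along that subsequence, with $\varphi(q)=(|q|-a)_+$ for all $a\ge0$. It gives $P\preceq Q_\ell$ for a law $P$ attaining (6) at $x$. Since $x$ is arbitrary,
$$\tilde P\preceq Q_\ell .$$
The second inequality in (11) gives $\int q^2dQ_\ell\le D_\ell(q^2)$.

Any limit point $Q$ of the $Q_\ell$ therefore satisfies
$$\tilde P\preceq Q,\qquad\int q^2dQ\le D(q^2)\le\int q^2d\tilde P .$$
By (1), $Q=\tilde P$. Both inequalities are then equalities, which is condition (i). ∎

## 6 Conclusions

We have seen that the two thermodynamic definitions of [2] are well posed for the Gaussian Edwards–Anderson model, in every dimension and at every temperature. The Parisi–Virasoro susceptibility always comes from a probability distribution, which is the same for almost every sample. This distribution is the envelope of the equilibrium distributions of the weakly perturbed system. For the link overlap, and for the spin overlap in a Gaussian field, it is nontrivial exactly when some boundary condition breaks replica symmetry.

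Stochastic stability always holds as the inequality (12). For almost every many-spin perturbation it holds as an identity between distributions, with suitable boundary conditions. With weak couplings of all even orders, the two definitions and the large-window overlap give one and the same law.

I have not proved that the two definitions agree for the purely nearest-neighbour model; Theorem 4 reduces this to a single identity. The proofs use the Gaussian gauge symmetry, so they do not cover $\pm J$ couplings or a uniform field. The local overlap and the dynamical relations of [2] are not treated here.
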